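\documentclass[letterpaper,10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Jc}{J_{\text{cont}}}
\newcommand{\Ji}{J_{\text{info}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\mmse}{mmse}

\title{Optimality of Linear Sensors in Information-regularized\\ LQG Control with Arbitrary Information Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

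\begin{document}
\maketitle

\begin{abstract}
We study the joint design of a sensor and a controller for a linear Gaussian plant when information is charged at a price that varies with time. Tanaka and Sandberg asked whether it is restrictive to use linear sensors in this problem. The known answers rest on covariance matching, which breaks down when the price rises. We prove that linear sensors are optimal for all positive prices, in all dimensions and over all finite horizons. More strongly, every causal policy is dominated by a single linear policy at all time steps at once, both in information rate and in error covariance matrix. This determines the entire rate-distortion region. With nondegenerate process noise, every optimal policy has Gaussian posteriors, and their covariances are unique. The remaining matrix problem is not convex in general, but we give a barrier method that solves it to accuracy $\epsilon$ in a number of Newton steps polynomial in the size of the data and in $\log(1/\epsilon)$.
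\end{abstract}

\section*{Notation}
Random variables are set in bold, and $\bx^t$ stands for $(\bx_1,\dots,\bx_t)$. The symbols $\preceq$ and $\prec$ refer to the positive semidefinite order, $\oplus$ is the block-diagonal sum, and $\|x\|_Q^2=x^\top Qx$. Logarithms are natural. The error covariance \emph{matrix} of the conditional mean is written
\[
\mmse(\bb\,|\,\ba)=\E\big[(\bb-\E(\bb|\ba))(\bb-\E(\bb|\ba))^\top\big].
\]
We often use the identity $\mmse(\bb\,|\,\ba)=\mmse(\bb\,|\,\ba,\ba')+\mmse(\E(\bb|\ba,\ba')\,|\,\ba)$.

\section{Introduction}
A controller that pays for its measurements must decide what to learn and when to learn it. If information is about to become more expensive, it may be worth buying some in advance. This paper asks whether a nonlinear sensor can do so more efficiently than a linear one.

The plant is
\begin{equation}\label{plant}
\bx_{t+1}=A_t\bx_t+B_t\bu_t+\bw_t,\qquad t=1,\dots,T,
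\end{equation}
where $\bx_t\in\mathbb{R}^{n_t}$, and $\bx_1\sim\N(0,P_{1|0})$ and the $\bw_t\sim\N(0,W_t)$ are independent. We assume $P_{1|0}\succ0$, $W_t\succeq0$ and $A_tA_t^\top+W_t\succ0$. These conditions say only that the uncontrolled state is nondegenerate, and they hold in particular when $P_{1|0}\succ0$ and $W_t\succ0$. At time $t$ a sensor produces a message $\by_t$ from $(\bx^t,\by^{t-1},\bu^{t-1})$, and a controller then produces $\bu_t$ from $(\by^t,\bu^{t-1})$. Writing $\pi_s$ and $\pi_c$ for their policy spaces, Tanaka and Sandberg \cite{TS} posed the \emph{information-regularized LQG control problem}
\begin{equation}\label{main}
\min_{\pi_s\times\pi_c}\ \Jc+\Ji,
\end{equation}
\[
\Jc=\frac12\sum_{t=1}^T\E\big(\|\bx_{t+1}\|_{Q_t}^2+\|\bu_t\|_{R_t}^2\big),\qquad
\Ji=\sum_{t=1}^T\gamma_tI_t,\qquad I_t=I(\bx_t;\by_t|\by^{t-1},\bu^{t-1}).
\]
Here $Q_t\succeq0$, $R_t\succ0$, and the prices $\gamma_t>0$ are arbitrary. The main theorem of \cite{TS} concerns sensors of the form
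\begin{equation}\label{linear}
\by_t=C_t\bx_t+\bv_t,\qquad \bv_t\sim\N(0,V_t),
\end{equation}
with independent noises $\bv_t$, and it proposes a max-det program for finding the best one. Whether (\ref{linear}) is optimal in $\pi_s$ was left open.

For constant prices, the optimality of linear policies was established in the directed information formulation of \cite{TEM}. The argument replaces a policy by a Gaussian one with the same second moments. A summation by parts extends it to nonincreasing prices, and we do not claim that case as new. When a price rises, the replacement can strictly increase the cost, and the optimization over linear sensors is itself nonconvex. Moreover, the max-det program of \cite{TS} is not valid for general nonconstant prices. Section~\ref{secex} illustrates all three points.

We solve (\ref{main}) with no condition on the prices. Theorem~\ref{thm1} shows that any policy can be replaced by a linear one without increasing the control cost or \emph{any} of the individual rates $I_1,\dots,I_T$. Theorem~\ref{thm2} identifies all optimal policies when $W_t\succ0$. Theorem~\ref{thm3} shows that the optimum can be computed efficiently despite the nonconvexity.

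\section{Applications and Related Work}

\subsection{Control over a communication channel}
Semidefinite characterizations of the smallest \emph{total} information needed for a given performance are known for estimation \cite{TKPM} and for control \cite{TEM}. They have been extended to side information \cite{Sabag,LTK} and to partial observation with side information \cite{LK}. The weights in \cite{LTK} vary across sensors but not across time.

A channel with a given capacity at each time step constrains every $I_t$ separately. This is the setting of sequential coding \cite{VB,MI}. For scalar systems, and for independent copies of a scalar system, the region of achievable rates and distortions follows from the entropy power inequality \cite{TSM,Khina}. For general matrices that inequality gives lower bounds \cite{KH} which need not be tight. Theorem~\ref{thm1} gives the exact region of information rates and error covariances for general matrices. We know of no earlier result that does so.

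\subsection{Bounded rationality and privacy}
In Sims's theory of rational inattention \cite{Sims}, $I_t$ measures the attention paid in period $t$. Multivariate linear-quadratic models with geometrically discounted prices are solved in \cite{MWY,AY}, and first-order conditions like our (\ref{kkt}) appear there. Our results cover prices that rise and fall, as well as a hard limit on attention in each period. If $I_t$ is read as a loss of privacy, as in \cite{TS}, they show that no quantized, event-triggered or otherwise nonlinear disclosure rule outperforms additive Gaussian noise, whatever the budget at each step.

\subsection{Extremal inequalities and geodesic optimization}
We compare a policy with a Gaussian one by rotating the two into each other, and we integrate the I-MMSE relation \cite{GSV} along the rotation. This device comes from the monotone path method of \cite{WC,XGLC}, and it is related to the doubling argument of \cite{GN}. The new observation is that the rotation produces a feasible point of the dynamic covariance constraints at every angle, and for all times simultaneously.

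Geodesic convexity of log-determinant problems is known from the study of Brascamp--Lieb constants \cite{SVY,AC}, and it was recently used for a one-stage bottleneck problem in \cite{SW}. Our algorithm follows the pattern of self-concordant barrier methods on manifolds \cite{JMJ,HNW}, with a regularized Newton step in the spirit of \cite{AGLOW}. What we add is a lifting that makes the constraints compatible with geodesics, and a third-derivative estimate for a barrier of the semidefinite order (Lemma~\ref{lembarrier}).

\section{Problem Formulation}

\subsection{Information-regularized LQG control problem}
An element of $\pi_s$ is a sequence of Borel stochastic kernels $q(dy_t|x^t,y^{t-1},u^{t-1})$, where the dimension of $\by_t$ is part of the design. An element of $\pi_c$ is a sequence of Borel stochastic kernels $q(du_t|y^t,u^{t-1})$. A \emph{policy} is a pair of such sequences. Together with (\ref{plant}) it determines the joint law of all the variables. To each policy we attach its rates $I_t$ and its error covariances
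\[
D_t=\E\,\Cov(\bx_t|\by^t,\bu^{t-1}).
\]
We also write $\hat\bx_t=\E(\bx_t|\by^t,\bu^{t-1})$.

\subsection{Restricted problem}
Linear sensors are conveniently described by the covariances of their Kalman filters.

\begin{definition}
A \emph{schedule} is a sequence $P=(P_1,\dots,P_T)$ with $0\prec P_t\preceq\Sigma_t$ for all $t$, where
\[
\Sigma_1=P_{1|0},\qquad \Sigma_{t+1}=A_tP_tA_t^\top+W_t .
\]
Its rates are $\rho_t(P)=\frac12\log\det\Sigma_t-\frac12\log\det P_t\ge0$.
\end{definition}

As shown in \cite{TS}, under the sensor (\ref{linear}) the matrices $D_t$ form a schedule, and every schedule arises in this way. With the best controller, the total cost is
\begin{equation}\label{defF}
F(P)=c+\sum_{t=1}^T\Big(\frac12\Tr(\Theta_tP_t)+\gamma_t\rho_t(P)\Big),
\end{equation}
where $\Theta_t\succeq0$ and $c$ are defined in Step~1 below. The restricted problem is to minimize $F$ over schedules.

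\section{Summary of the Result}
The following procedure solves (\ref{main}). Steps 1 and 3--5 are those of \cite{TS}, while Step~2 is different.

{\bf Step 1.} (Controller design) With $N_{T+1}=0$, compute for $t=T,\dots,1$
\begin{gather*}
S_t=Q_t+N_{t+1},\qquad M_t=B_t^\top S_tB_t+R_t,\qquad K_t=-M_t^{-1}B_t^\top S_tA_t,\\
\Theta_t=K_t^\top M_tK_t,\qquad N_t=A_t^\top S_tA_t-\Theta_t .
\end{gather*}
Put $c=\frac12\Tr(N_1P_{1|0})+\frac12\sum_t\Tr(W_tS_t)$.

{\bf Step 2.} (Covariance scheduling) Let $\nu_t=n_1+\dots+n_t$, and define $G_t\in\mathbb{R}^{n_t\times\nu_t}$ by $G_1=P_{1|0}^{1/2}$ and $G_{t+1}=[A_tG_t,\ W_t^{1/2}]$. For symmetric matrices $Y_t$ of order $\nu_t$, write $Y_1^-=I$ and $Y_t^-=Y_{t-1}\oplus I_{n_t}$. With $\gamma_{T+1}=0$, solve
\begin{equation}\label{lifted}
\min\ f(Y)=\frac12\sum_{t=1}^T\Big(\Tr(G_t^\top\Theta_tG_tY_t)+(\gamma_{t+1}-\gamma_t)\log\det Y_t\Big)
\quad\text{s.t.}\quad 0\prec Y_t\preceq Y_t^-,\ \ t=1,\dots,T.
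\end{equation}
Set $P_t=G_tY_tG_t^\top$.

{\bf Step 3.} (Sensor design) Factor $P_t^{-1}-\Sigma_t^{-1}=C_t^\top V_t^{-1}C_t$ with $V_t\succ0$. Nothing is measured at time $t$ if the left side vanishes.

{\bf Step 4.} (Filter design) Set $L_t=\Sigma_tC_t^\top(C_t\Sigma_tC_t^\top+V_t)^{-1}$.

{\bf Step 5.} (Policy construction) Use the sensor (\ref{linear}) and, starting from $\hat\bx_{1|0}=0$, the controller
\[
\hat\bx_t=\hat\bx_{t|t-1}+L_t(\by_t-C_t\hat\bx_{t|t-1}),\qquad \bu_t=K_t\hat\bx_t,\qquad \hat\bx_{t+1|t}=A_t\hat\bx_t+B_t\bu_t .
\]

Steps 3--5 can be applied to any schedule $P$. We call the result the \emph{linear policy of $P$}. By standard Kalman filtering it has $I_t=\rho_t(P)$, $D_t=P_t$, and total cost $F(P)$.

\begin{theorem}\label{thm1}
For every policy in $\pi_s\times\pi_c$ with finite rates, there is a schedule $P$ such that
\begin{equation}\label{dom}
\rho_t(P)\le I_t\quad\text{and}\quad P_t\preceq D_t\qquad\text{for all }t=1,\dots,T.
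\end{equation}
The control cost of the linear policy of $P$ is at most that of the given policy.

Consequently, a family of finite budgets $I_t\le\bar I_t$, $D_t\preceq\bar D_t$ can be met by some policy if and only if it can be met by a linear one. The set of such budgets is closed and convex.
\end{theorem}

To describe the optimal policies, call a schedule \emph{stationary} if there are matrices $\Lambda_t\succeq0$ such that
\begin{equation}\label{kkt}
\Lambda_t(\Sigma_t-P_t)=0,\qquad \gamma_tP_t^{-1}=\Gamma_t+\Lambda_t\qquad(t=1,\dots,T),
\end{equation}
where $\Omega_t=\gamma_t\Sigma_t^{-1}-\Lambda_t$, $\Omega_{T+1}=0$ and $\Gamma_t=\Theta_t+A_t^\top\Omega_{t+1}A_t$. These are the Karush--Kuhn--Tucker conditions for minimizing $F$.

\begin{theorem}\label{thm2}
Let $\gamma_1,\dots,\gamma_T$ be arbitrary positive numbers.
\begin{enumerate}
\item[(a)] The minimum in (\ref{main}) is attained and equals $\min F=c+\min f$. Steps 1--5 construct an optimal policy.
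\item[(b)] A schedule minimizes $F$ if and only if it is stationary.
\item[(c)] If $W_t\succ0$ for all $t$, then $F$ has a unique minimizer $P^*$. A policy is optimal for (\ref{main}) if and only if, almost surely and for every $t$, the conditional law of $\bx_t$ given $(\by^t,\bu^{t-1})$ is $\N(\hat\bx_t,P_t^*)$ and $\bu_t=K_t\hat\bx_t$.
\end{enumerate}
\end{theorem}

For nonincreasing prices, (\ref{lifted}) is a max-det problem. Otherwise its objective contains concave terms, and we use the following result.

\begin{theorem}\label{thm3}
Let the prices be arbitrary positive numbers and let $\epsilon>0$. Put
\[
\nu=\sum_t\nu_t,\qquad \vartheta=\sum_t\Tr(G_t^\top\Theta_tG_t),\qquad
\chi=\max\Big\{3,\ \nu,\ \frac{\vartheta+\gamma_{\max}}{\min(\epsilon,\gamma_{\min})}\Big\}.
\]
The barrier method of Section~\ref{secalg} stops after $O(\nu\log^2\chi)$ Newton steps, with an absolute implied constant. It returns a feasible point of (\ref{lifted}) for which Steps 3--5 give a policy whose cost is within $\epsilon$ of the minimum in (\ref{main}).
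\end{theorem}

Each Newton step solves one linear system in at most $\nu^2$ unknowns and evaluates square roots and exponentials of symmetric matrices. Note that $\nu\le T^2\max_tn_t$. For rational data, $\log\chi$ is polynomial in the input length and $\log(1/\epsilon)$, even when the plant is unstable.

\section{Derivation of the Main Result}
We first remove the control input from the problem. We then show that any policy, viewed from any schedule, defines a feasible direction along which its rates are reproduced exactly to first order. Theorems~\ref{thm1} and~\ref{thm2} follow from this fact. The last subsection is devoted to Theorem~\ref{thm3}.

\subsection{Preliminaries}
Let $\bxi_1=\bx_1$ and $\bxi_{t+1}=A_t\bxi_t+\bw_t$. Thus $\bxi_t\sim\N(0,X_t)$ with $X_t=G_tG_t^\top\succ0$. Write $\bz_t=(\by_t,\bu_t)$.

\begin{lemma}\label{lemcontrol}
Under any policy, $\bw_t$ is independent of $(\bxi_t,\bz^t)$, and
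\[
I_t=I(\bxi_t;\bz_t|\bz^{t-1}),\qquad D_t=\mmse(\bxi_t\,|\,\bz^t).
\]
If all rates are finite, so are $h(\bxi_t|\bz^{t-1})$ and $h(\bxi_t|\bz^t)$. If the inputs are square integrable, as they are whenever $\Jc<\infty$, then
\begin{equation}\label{cost}
\Jc=c+\frac12\sum_{t=1}^T\Big(\Tr(\Theta_tD_t)+\E\|\bu_t-K_t\hat\bx_t\|_{M_t}^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
The independence of $\bw_t$ holds by construction. The difference $\bx_t-\bxi_t$ is a linear function of $\bu^{t-1}$, and $\bu_t$ is conditionally independent of $\bxi_t$ given $(\by^t,\bu^{t-1})$. This gives the formulas for $I_t$ and $D_t$.

By data processing and the chain rule, $I(\bxi_{t+1};\bz^t)\le I(\bxi_t;\bz^t)=I(\bxi_t;\bz^{t-1})+I_t$. These quantities are therefore finite by induction. Since $h(\bxi_t)$ is finite, so are the conditional entropies.

Completing the square gives
\[
\E\big(\|\bx_{t+1}\|_{S_t}^2+\|\bu_t\|_{R_t}^2\big)=\E\|\bx_t\|_{N_t}^2+\Tr(W_tS_t)+\E\|\bu_t-K_t\bx_t\|_{M_t}^2 .
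\]
Sum over $t$ using $S_t=Q_t+N_{t+1}$. Since $\bx_t-\hat\bx_t$ is orthogonal to square integrable functions of $\bz^t$, (\ref{cost}) follows.
\end{proof}

Let $\mathcal K$ be the closed convex set of sequences $(\tilde P_t,\tilde\Sigma_t)_{t=1}^T$ such that
\begin{equation}\label{relax}
\tilde\Sigma_1=P_{1|0},\qquad 0\preceq\tilde P_t\preceq\tilde\Sigma_t,\qquad \tilde\Sigma_{t+1}\succeq A_t\tilde P_tA_t^\top+W_t .
\end{equation}
The slack in the last constraint can be removed at no cost.

\begin{lemma}\label{lemtight}
(i) For every $r\ge0$, the set of schedules with $\max_t\rho_t\le r$ is compact.

(ii) If $(\tilde P,\tilde\Sigma)\in\mathcal K$ and all $\tilde P_t\succ0$, there is a schedule $P$ with $P_t\preceq\tilde P_t$ and $\rho_t(P)\le\frac12\log\det\tilde\Sigma_t-\frac12\log\det\tilde P_t$ for all $t$.
\end{lemma}
\begin{proof}
(i) The eigenvalues of $\Sigma_t^{-1}P_t$ lie in $(0,1]$ and have product $e^{-2\rho_t}$. Hence $P_t\succeq e^{-2\rho_t}\Sigma_t$, and by induction
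\begin{equation}\label{box}
e^{-2(\rho_1+\dots+\rho_t)}X_t\preceq P_t\preceq X_t .
\end{equation}
The set is thus closed and bounded.

(ii) Let $\Upsilon_t=\tilde P_t^{-1}-\tilde\Sigma_t^{-1}\succeq0$, and define $P_t^{-1}=\Sigma_t^{-1}+\Upsilon_t$ recursively. If $\Sigma_t\preceq\tilde\Sigma_t$, then $P_t\preceq\tilde P_t$ and so $\Sigma_{t+1}\preceq\tilde\Sigma_{t+1}$. These inequalities therefore hold for all $t$. Finally, $2\rho_t(P)=\log\det(I+\Upsilon_t^{1/2}\Sigma_t\Upsilon_t^{1/2})$, which does not decrease when $\Sigma_t$ is replaced by $\tilde\Sigma_t$.
\end{proof}

The next lemma justifies Step~2. The matrix $Y_t$ plays the role of the error covariance of the whole normalized noise history.

\begin{lemma}\label{lemlift}
If $Y$ is feasible for (\ref{lifted}), then $P_t=G_tY_tG_t^\top$ is a schedule and $F(P)\le c+f(Y)$. Every schedule is obtained in this way from some $Y$ for which equality holds.
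\end{lemma}
\begin{proof}
Since $\det Y_t^-=\det Y_{t-1}$ for $t\ge2$ and $\det Y_1^-=1$,
\begin{equation}\label{falt}
f(Y)=\frac12\sum_t\Big(\Tr(G_t^\top\Theta_tG_tY_t)+\gamma_t\big(\log\det Y_t^--\log\det Y_t\big)\Big).
\end{equation}
The definition of $G_t$ gives $\Sigma_t=G_tY_t^-G_t^\top$, so $P$ is a schedule. The matrix $O=\Sigma_t^{-1/2}G_t(Y_t^-)^{1/2}$ has orthonormal rows, and
\[
\Sigma_t^{-1/2}P_t\Sigma_t^{-1/2}=O\,(Y_t^-)^{-1/2}Y_t(Y_t^-)^{-1/2}\,O^\top .
\]
The middle factor has eigenvalues in $(0,1]$. By interlacing, $\det P_t/\det\Sigma_t\ge\det Y_t/\det Y_t^-$, which proves the inequality.

Conversely, given $P$, define $Y_t^{-1}=(Y_t^-)^{-1}+G_t^\top(P_t^{-1}-\Sigma_t^{-1})G_t$ recursively. By induction, the matrix inversion and determinant lemmas give $G_tY_tG_t^\top=P_t$ and $\det Y_t^-/\det Y_t=\det\Sigma_t/\det P_t$.
\end{proof}

\subsection{Rotating a policy against a schedule}
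Let $\bxi$ be a square integrable random vector and $\bz$ a random variable with $h(\bxi|\bz)$ finite. Put $D=\mmse(\bxi\,|\,\bz)$. Given a matrix $P\succ0$, take $\bg\sim\N(0,P)$ independent of $(\bxi,\bz)$. For $0<\lambda<1$ define
\begin{equation}\label{rot}
\ba=\sqrt{1-\lambda}\,\bxi+\sqrt\lambda\,\bg,\qquad \bb=\sqrt{1-\lambda}\,\bg-\sqrt\lambda\,\bxi,\qquad
\tilde P(\lambda)=\mmse(\bb\,|\,\ba,\bz),
\end{equation}
and let $\bmm=\E(\bb|\ba,\bz)-\E(\bb|\bz)$. Since $\mmse(\bb\,|\,\bz)=(1-\lambda)P+\lambda D$, we have
\begin{equation}\label{covm}
\tilde P(\lambda)=(1-\lambda)P+\lambda D-\Cov(\bmm).
\end{equation}

\begin{lemma}\label{lementropy}
The matrix integrals
\[
H=\int_0^1\big(\tilde P(\lambda)-P\big)\frac{d\lambda}{\lambda},\qquad U=\int_0^1\Cov(\bmm)\frac{d\lambda}{\lambda}
\]
converge absolutely. They satisfy $U=D-P-H\succeq0$ and
\begin{align}
\tfrac12\Tr(P^{-1}H)&=h(\bxi|\bz)-\tfrac12\log\det(2\pi eP),\label{entH}\\
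\tfrac12\Tr(P^{-1}U)&=\E\,\mathrm{KL}\big(\mathrm{law}(\bxi|\bz)\,\big\|\,\N(\E(\bxi|\bz),P)\big).\label{entU}
\end{align}
\end{lemma}
This is an integrated form of the I-MMSE relation, and it is proved in the Appendix.

Now fix a policy with finite rates and \emph{any} schedule $P$. Applying the construction to $(\bxi_t,\bz^t)$ and the matrix $P_t$ gives objects that we denote by $\ba_t,\bb_t,\bmm_t,\tilde P_t(\lambda),H_t,U_t$. Applying it to $(\bxi_t,\bz^{t-1})$ and the matrix $\Sigma_t$ gives $\ba_t^-,\bb_t^-,\tilde\Sigma_t(\lambda),H_t^-$. By Lemma~\ref{lemcontrol} and (\ref{entH}),
\begin{equation}\label{ratelin}
I_t-\rho_t(P)=\tfrac12\Tr(\Sigma_t^{-1}H_t^-)-\tfrac12\Tr(P_t^{-1}H_t).
\end{equation}
The right side is the derivative of $\frac12\log\det\Sigma_t-\frac12\log\det P_t$ in the direction $(H_t,H_t^-)$. The key point is that this direction is built from feasible points.

\begin{lemma}\label{lemkey}
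For every $\lambda\in(0,1)$, the sequence $(\tilde P_t(\lambda),\tilde\Sigma_t(\lambda))_{t=1}^T$ belongs to $\mathcal K$. Moreover, for $t<T$,
\begin{equation}\label{slack}
\tilde\Sigma_{t+1}(\lambda)-A_t\tilde P_t(\lambda)A_t^\top-W_t=\mmse(A_t\bmm_t\,|\,A_t\ba_t+\bw^a,\bz^t),
\end{equation}
where $\bw^a\sim\N(0,W_t)$ is independent of $(\ba_t,\bb_t,\bz^t)$.
\end{lemma}
\begin{proof}
Each matrix depends only on the law of its Gaussian vector, so we may couple these vectors as convenient. Denote them by $\bg_t\sim\N(0,P_t)$ and $\bg_t^-\sim\N(0,\Sigma_t)$.

\emph{Initial condition.} The vectors $\bxi_1$ and $\bg_1^-$ are independent with the same law $\N(0,P_{1|0})$. Hence so are $\ba_1^-$ and $\bb_1^-$, and $\tilde\Sigma_1(\lambda)=P_{1|0}$.

\emph{Measurement update.} Take $\bg_t^-=\bg_t+\bd$, with $\bd\sim\N(0,\Sigma_t-P_t)$ independent of everything else. Then $\ba_t^-=\ba_t+\sqrt\lambda\,\bd$ and $\bb_t^-=\bb_t+\sqrt{1-\lambda}\,\bd$. Conditioning on more variables gives
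\[
\tilde\Sigma_t(\lambda)=\mmse(\bb_t^-\,|\,\ba_t^-,\bz^{t-1})\succeq\mmse(\bb_t^-\,|\,\ba_t,\bd,\bz^t)=\tilde P_t(\lambda).
\]

\emph{Time update.} Take $\bg_{t+1}^-=A_t\bg_t+\bw'$, with $\bw'\sim\N(0,W_t)$ independent of everything else. Put
\[
\bw^a=\sqrt{1-\lambda}\,\bw_t+\sqrt\lambda\,\bw',\qquad \bw^b=\sqrt{1-\lambda}\,\bw'-\sqrt\lambda\,\bw_t .
\]
These vectors are independent with law $\N(0,W_t)$. By Lemma~\ref{lemcontrol}, they are jointly independent of $(\ba_t,\bb_t,\bz^t)$. Since $\ba_{t+1}^-=A_t\ba_t+\bw^a$ and $\bb_{t+1}^-=A_t\bb_t+\bw^b$,
\[
\tilde\Sigma_{t+1}(\lambda)=W_t+A_t\mmse(\bb_t\,|\,A_t\ba_t+\bw^a,\bz^t)A_t^\top .
\]
Compare this with conditioning on $(\ba_t,\bw^a,\bz^t)$. Under that conditioning, $\bb_t$ has error covariance $\tilde P_t(\lambda)$ and conditional mean $\bmm_t+\E(\bb_t|\bz^t)$. This yields (\ref{slack}), whose right side is positive semidefinite.
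\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Measure the failure of (\ref{dom}) by
\[
\tau(P)=\max_t\ \max\big\{\rho_t(P)-I_t,\ \lambda_{\max}(P_t-D_t)\big\}.
\]
By Lemma~\ref{lemtight}(i), $\tau$ attains its minimum at some schedule $P$. Suppose that the minimum value $\tau$ is positive.

Rotate the policy against this $P$. Let $\bar H_t$ and $\bar H_t^-$ be the integrals defining $H_t$ and $H_t^-$, restricted to $[\lambda_0,1)$. By Lemma~\ref{lementropy} and (\ref{ratelin}), we can fix $\lambda_0>0$ so small that, for all $t$,
\[
\bar H_t\preceq D_t-P_t+\tfrac\tau2I,\qquad
\tfrac12\Tr(\Sigma_t^{-1}\bar H_t^-)-\tfrac12\Tr(P_t^{-1}\bar H_t)\le I_t-\rho_t(P)+\tfrac\tau2 .
\]
For small $\theta>0$, put $P_t^\theta=P_t+\theta\bar H_t$ and $\Sigma_t^\theta=\Sigma_t+\theta\bar H_t^-$. The point $(P^\theta,\Sigma^\theta)$ is an average of $(P,\Sigma)$, with weight $1-\theta\log(1/\lambda_0)>0$, and of the points $(\tilde P(\lambda),\tilde\Sigma(\lambda))$, with weights $\theta\,d\lambda/\lambda$. By Lemma~\ref{lemkey} it lies in $\mathcal K$, and $P_t^\theta\succ0$. Furthermore,
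\begin{align*}
P_t^\theta-D_t&\preceq(1-\theta)(P_t-D_t)+\tfrac{\theta\tau}2I\preceq(1-\tfrac\theta2)\tau I,\\
\tfrac12\log\frac{\det\Sigma_t^\theta}{\det P_t^\theta}-I_t&\le(1-\theta)(\rho_t(P)-I_t)+\tfrac{\theta\tau}2+O(\theta^2)\le(1-\tfrac\theta2)\tau+O(\theta^2).
\end{align*}
For small $\theta$, Lemma~\ref{lemtight}(ii) then produces a schedule $P'$ with $\tau(P')<\tau$. This is a contradiction, so (\ref{dom}) holds.

The statement about the control cost follows from (\ref{cost}) and $P_t\preceq D_t$. The set of attainable budgets is closed by Lemma~\ref{lemtight}(i). It is convex because a random choice between two policies, announced in $\by_1$, is again a policy, and it averages the $I_t$ and the $D_t$. \qed

\subsection{Proof of Theorem \ref{thm2}}
\emph{Part (a).} Since all prices are positive, $F$ has compact sublevel sets by Lemma~\ref{lemtight}(i). It therefore attains its minimum. By Theorem~\ref{thm1}, every policy costs at least $\min F$. Lemma~\ref{lemlift} gives the remaining claims.

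\emph{Part (b).} The function $F$ is smooth on the open set where all $P_t\succ0$. The constraints $\Sigma_t-P_t\succeq0$ are affine in $P$ and strictly feasible, as the recursive choice $P_t=\Sigma_t/2$ shows. A minimizer therefore admits multipliers $\Lambda_t\succeq0$ with $\Lambda_t(\Sigma_t-P_t)=0$ at which the gradient of $2F-\sum_t\Tr(\Lambda_t(\Sigma_t-P_t))$ vanishes. This is (\ref{kkt}).

Conversely, let $P$ be stationary. We first claim that
\begin{equation}\label{omega}
0\preceq\Omega_t\preceq\Gamma_t,\qquad \gamma_t(P_t^{-1}-\Sigma_t^{-1})=\Gamma_t-\Omega_t .
\end{equation}
The identity is immediate from (\ref{kkt}), and it implies $\Omega_t\preceq\Gamma_t$. For the lower bound we use backward induction. If $\Omega_{t+1}\succeq0$, then $\Gamma_t\succeq0$ and so $\Lambda_t\preceq\gamma_tP_t^{-1}$. This is equivalent to $\Lambda_t^{1/2}P_t\Lambda_t^{1/2}\preceq\gamma_tI$. By complementarity we may replace $P_t$ by $\Sigma_t$ in the last inequality. Hence $\Lambda_t\preceq\gamma_t\Sigma_t^{-1}$, that is, $\Omega_t\succeq0$.

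Take any policy with finite cost $J=\Jc+\Ji$, and rotate it against $P$. Combine (\ref{cost}) and (\ref{ratelin}), and substitute $\gamma_t\Sigma_t^{-1}=\Omega_t+\Lambda_t$ and $\gamma_tP_t^{-1}=\Gamma_t+\Lambda_t$. Since $H_1^-=0$, we obtain
\begin{align}
2\big(J-F(P)\big)={}&\sum_{t=1}^T\E\|\bu_t-K_t\hat\bx_t\|_{M_t}^2+\sum_{t=1}^T\Tr(\Theta_tU_t)\nonumber\\
&+\sum_{t=1}^{T-1}\Tr\big(\Omega_{t+1}(H_{t+1}^--A_tH_tA_t^\top)\big)+\sum_{t=1}^T\Tr\big(\Lambda_t(H_t^--H_t)\big).\label{gap}
\end{align}
Every term is nonnegative. This is clear for the first two sums. In the third, $H_{t+1}^--A_tH_tA_t^\top$ is the integral of (\ref{slack}) against $d\lambda/\lambda$. In the fourth, complementarity shows that the summand is the integral of $\Tr(\Lambda_t(\tilde\Sigma_t(\lambda)-\tilde P_t(\lambda)))\ge0$ against the same measure. Thus $J\ge F(P)$, and in particular $P$ minimizes $F$.

\emph{Part (c).} Let $P$ be a minimizer and consider an optimal policy. All terms of (\ref{gap}) vanish. In particular $\bu_t=K_t\hat\bx_t$ and $\Tr(\Theta_tU_t)=0$.

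We next show that $\Tr(\Gamma_tU_t)=0$. For $t=T$ there is nothing more to prove, so let $t<T$. By (\ref{slack}), for almost every $\lambda$ the vector $\Omega_{t+1}^{1/2}A_t\bmm_t$ is almost surely a function of $(A_t\ba_t+\bw^a,\bz^t)$. By definition it is also a function of $(\ba_t,\bz^t)$. Now $\bw^a$ has an everywhere positive density because $W_t\succ0$. Hence, given $\bz^t$, the joint law of $(\ba_t,A_t\ba_t+\bw^a)$ has the same null sets as the product of its marginals. By Fubini's theorem the vector is a function of $\bz^t$ alone, and it is zero because $\E(\bmm_t|\bz^t)=0$. Integrating over $\lambda$ gives $\Tr(A_t^\top\Omega_{t+1}A_tU_t)=0$, as required.

We now argue by induction on $t$. Suppose that the law of $\bxi_t$ given $\bz^{t-1}$ is Gaussian with covariance $\Sigma_t$, which is true for $t=1$. Then $D_t\preceq\Sigma_t$. Also $\tilde\Sigma_t(\lambda)=\Sigma_t$, as in the first step of Lemma~\ref{lemkey}, so $H_t^-=0$. The last sum in (\ref{gap}) then gives $\Tr(\Lambda_tH_t)=0$. Therefore
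\[
\gamma_t\Tr(P_t^{-1}U_t)=\Tr(\Lambda_tU_t)=\Tr(\Lambda_t(D_t-P_t))\le\Tr(\Lambda_t(\Sigma_t-P_t))=0 .
\]
By (\ref{entU}), the law of $\bxi_t$ given $\bz^t$ is almost surely Gaussian with covariance $P_t$. The law of $\bxi_{t+1}$ given $\bz^t$ is then Gaussian with covariance $\Sigma_{t+1}$, which completes the induction. As in Lemma~\ref{lemcontrol}, the conclusion transfers to $\bx_t$ given $(\by^t,\bu^{t-1})$.

Applying this to the linear policy of any other minimizer shows that $P$ is unique. Conversely, a policy with the stated properties has $I_t=\rho_t(P)$ and $D_t=P_t$, so its cost is $F(P)$ by (\ref{cost}). \qed

\subsection{Proof of Theorem \ref{thm3}}\label{secalg}
Call $Y$ \emph{interior} if $0\prec Y_t\prec Y_t^-$ for all $t$. On interior points define the barrier
\[
\beta(Y)=-\sum_{t=1}^T\log\det\big(I-(Y_t^-)^{-1}Y_t\big)-\sum_{t=1}^T\log\det Y_t .
\]
Feasible points satisfy $Y_t\preceq I$, so every term of $\beta$ is nonnegative. By (\ref{falt}), $f^*=\min f\ge0$. For $\eta>0$ put
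\[
\Psi_\eta=\eta(f-f^*)+\beta\ge0 .
\]
The algorithm uses only derivatives of $\Psi_\eta$, so it does not need to know $f^*$.

We move along the geodesics $Y_t(s)=Y_t^{1/2}e^{s\Delta_t}Y_t^{1/2}$, where the $\Delta_t$ are symmetric, and we write $\|\Delta\|^2=\sum_t\|\Delta_t\|_F^2$. Two standard facts are needed \cite{Bhatia,KA}. First, any two tuples of positive definite matrices are joined by such a curve, and its length $s\|\Delta\|$ defines a metric, denoted by $\mathrm{dist}$. Second, the points of this curve are weighted geometric means of its endpoints. These means are homogeneous, monotone in both arguments, and compatible with direct sums. It follows that the curve joining two interior points consists of interior points.

Let $\phi(s)=\Psi_\eta(Y(s))$. Then $\phi'(0)=\langle g,\Delta\rangle$ and $\phi''(0)=\langle\Delta,\mathcal H\Delta\rangle$ for a vector $g$ and a symmetric operator $\mathcal H$ depending on $Y$ and $\eta$. We will see that $\mathcal H\succeq0$. Put $\delta=\langle g,(\mathcal H+I)^{-1}g\rangle^{1/2}$.

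\medskip\noindent{\bf Barrier method.} Let $\mu=9\nu\log\chi$, $\theta=\chi^{-4}$ and $j_0=\lceil\log_2\chi\rceil$. Start from $Y_t=e^{-\theta t}I$. For $j=0,\dots,j_0$, set $\eta=2^{j-j_0}\cdot3\mu/\epsilon$ and repeat the following Newton step as long as $\delta>1/24$:
\[
\Delta=-\delta^{-1}(\mathcal H+I)^{-1}g,\qquad Y\leftarrow Y(1/48).
\]

The analysis rests on the following estimate, which is proved in the Appendix.

\begin{lemma}\label{lembarrier}
Let $Z_0$ be a square matrix and let $\Delta_+,\Delta_-$ be symmetric. Put $Z(s)=e^{-s\Delta_-/2}Z_0e^{s\Delta_+/2}$ and $\psi(s)=-\log\det(I-Z(s)Z(s)^\top)$. Wherever $\|Z(s)\|_{\rm op}<1$,
\[
\psi''\ge0,\qquad |\psi'''|\le\big(\|\Delta_+\|_{\rm op}+\|\Delta_-\|_{\rm op}+4\sqrt{\psi''}\big)\,\psi'' .
\]
\end{lemma}

Consider the three kinds of terms in $\phi$. Each $\log\det Y_t(s)$ is affine in $s$. Each trace term has the form $\sum_i\alpha_ie^{sd_i}$ with $\alpha_i\ge0$ and $|d_i|\le\|\Delta\|$. Each remaining term is a function $\psi$ as in Lemma~\ref{lembarrier}, with $Z_0=(Y_t^-)^{-1/2}Y_t^{1/2}$, $\Delta_+=\Delta_t$ and $\Delta_-=\Delta_{t-1}\oplus0$. Hence $\phi''\ge0$, and $q(s)=\phi''(s)+\|\Delta\|^2$ satisfies $|q'|\le6q^{3/2}$, that is, $|(q^{-1/2})'|\le3$. If $\Delta$ is scaled so that $q(0)=1$, then
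\begin{equation}\label{qbound}
(1+3s)^{-2}\le q(s)\le(1-3s)^{-2}\qquad(0\le s<1/3).
\end{equation}
The point $Y(s)$ stays interior on this interval. Otherwise $\phi$ would become infinite while $\phi''$ remained bounded.

\emph{Progress of a step.} The Newton direction has $q(0)=1$ and $\phi'(0)=-\delta$. By (\ref{qbound}), $\phi''\le2$ on $[0,1/48]$. So each step decreases $\Psi_\eta$ by at least $\delta/48-48^{-2}\ge48^{-2}$.

\emph{A comparison point.} By (\ref{falt}), problem (\ref{lifted}) is itself a scheduling problem of the form (\ref{defF}). Its data are $P_{1|0}=I$, $A_t=[I,\ 0]^\top$, $W_t=0\oplus I$ and the weights $G_t^\top\Theta_tG_t$. The derivation of (\ref{kkt}) and (\ref{omega}) used only that the weights are positive semidefinite, so it applies to a minimizer $Y^*$. Backward induction in (\ref{omega}) gives $\|\Gamma_t\|_{\rm op}\le\vartheta$. Forward induction then gives
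\[
\|(Y_t^*)^{-1}\|_{\rm op}\le1+T\vartheta/\gamma_{\min}\le\chi^3 .
\]
For a feasible $Y$, let $Y_t^\theta=e^{-\theta t}Y_t$. Then $Y_t^\theta\preceq e^{-\theta}(Y^\theta)_t^-$. Using (\ref{falt}), the bound $(1-e^{-\theta})^{-1}\le1+1/\theta$, and $T\le\nu\le\chi$, we get
\begin{align*}
f(Y^\theta)&\le f(Y)+\tfrac12\gamma_{\max}\theta T\nu_T\le f(Y)+\epsilon/6,\\
\beta(Y^\theta)&\le\nu\log(1+\chi^4)+\theta T\nu-\sum_t\log\det Y_t\le6\nu\log\chi-\sum_t\log\det Y_t .
\end{align*}
Thus $Y'=(Y^*)^\theta$ is interior, $\beta(Y')\le\mu$, and $\Psi_\eta(Y')\le2\mu$ for every $\eta\le3\mu/\epsilon$. The same estimates with $Y=I$ apply to the starting point. The first value of $\eta$ is at most $3\mu/(\epsilon\chi)$, so at the start $\Psi_\eta\le\eta(\vartheta/2+\epsilon/6)+\mu\le3\mu$.

\emph{End of a stage.} Suppose that $\delta\le1/24$ at $Y$. We claim that $\Psi_\eta(Y)\le3\mu$. We may assume $Y\ne Y'$. Take the geodesic from $Y$ to $Y'=Y(s_1)$, scaled so that $q(0)=1$. By the Cauchy--Schwarz inequality, $\phi'(0)\ge-\delta$. Since $\mathrm{dist}(Y,I)\le-\sum_t\log\det Y_t\le\beta(Y)$, and likewise for $Y'$,
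\[
s_1\|\Delta\|=\mathrm{dist}(Y,Y')\le\Psi_\eta(Y)+\mu .
\]
If $\|\Delta\|\ge1/3$, convexity gives
\[
\phi(0)-\phi(s_1)\le\delta s_1\le3\delta\big(\Psi_\eta(Y)+\mu\big).
\]
If $\|\Delta\|<1/3$, then (\ref{qbound}) gives $\phi''\ge\frac14-\frac19>\frac18$ on $[0,1/3)$. So $\phi'\ge0$ at every $s\in[1/3,s_1]$, and $\phi(0)-\phi(s_1)\le\delta/3$. In both cases $\Psi_\eta(Y)\le2\mu+(\Psi_\eta(Y)+\mu)/8$, which proves the claim.

\emph{Conclusion.} Since $\Psi_{2\eta}\le2\Psi_\eta$, every stage begins with $\Psi_\eta\le6\mu$. It therefore takes at most $6\cdot48^2\mu$ steps, and there are $j_0+1$ stages. At the end, $f(Y)-f^*\le3\mu/\eta=\epsilon$. Lemma~\ref{lemlift} and Theorem~\ref{thm2}(a) complete the proof. \qed

\section{Example}\label{secex}
A scalar plant already shows the effects of a rising price. Take $T=2$, $A_t=W_t=1$, $B_1=0$, $B_2=1$, $Q_2=R_2=4$ and $P_{1|0}=\sigma>3$. Step~1 gives $\Theta_1=0$ and $\Theta_2=2$. With $(\gamma_1,\gamma_2)=(1,2)$,
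\[
F(P)=c+\tfrac12\log\sigma+\big(\log(1+P_1)-\tfrac12\log P_1\big)+\big(P_2-\log P_2\big).
\]
The minimizer is $P_1=P_2=1$. The first measurement is of no immediate use, and it is taken only because the second is more expensive. The function $F$ is strictly concave in $P_1$ for $P_1>1+\sqrt2$.

\emph{Covariance matching fails.} Let a fair coin, announced in $\by_1$, choose between the schedules $(p,1)$ and $(p',1)$, where $1+\sqrt2<p<p'\le\sigma$. The linear policy with the same error variances has the schedule $(\frac{p+p'}2,1)$. By concavity, its second rate and its total cost are both strictly larger. A schedule that does satisfy (\ref{dom}) is $(\sqrt{pp'},1)$.

\emph{The max-det program of \cite{TS} needs correction.} The derivation in the arXiv version of \cite{TS} replaces $\frac{\gamma_{t+1}}{\gamma_t}\log\det\Sigma_{t+1}$ by $\log\det(\frac{\gamma_{t+1}}{\gamma_t}\Sigma_{t+1})$. This is valid when $\gamma_{t+1}=\gamma_t$, but not in general. In our example the resulting program minimizes
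\[
\tfrac12\log(1+1/P_1)+P_2-\log P_2,
\]
and so it returns $(\sigma,1)$. The cost of this schedule exceeds the optimum by $\log\frac{1+\sigma}{2\sqrt\sigma}$, which is unbounded in $\sigma$.

For nonincreasing prices and $W_t\succ0$, that program is repaired by changing its constant and replacing the term $-\frac{\gamma_t}2\log\det\Pi_t$, for $t<T$, by
\[
-\tfrac{\gamma_{t+1}}2\log\det\Pi_t-\tfrac{\gamma_t-\gamma_{t+1}}2\log\det P_t .
\]
Here $\Pi_t$ is the slack variable of \cite{TS}, equal at the optimum to $(P_t^{-1}+A_t^\top W_t^{-1}A_t)^{-1}$.

\section{Discussion and Future Works}
We have shown that the linearity assumption of \cite{TS} is never restrictive, and that the optimal design can be computed efficiently for any prices. Three extensions are immediate.

First, replacing $\bx_t$ by $\bx^t$ in $I_t$ can only increase the rates, and it does not change them for (\ref{linear}). Theorems~\ref{thm1} and~\ref{thm2}(a) therefore also hold for weighted directed information. Second, Theorem~\ref{thm1} allows singular $W_t$, so the state may be the entire history of any nondegenerate Gaussian vector sequence, Markov or not. Third, (\ref{box}) and a diagonal argument extend (\ref{dom}) to $T=\infty$.

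On the other hand, Theorem~\ref{thm1} fails if the controller has free side information, although linear policies remain optimal for the total rate \cite{Sabag}. The reason is binning \cite{WZ}. Let $\bx_2=\bx_1\sim\N(0,\sigma)$, and let the controller also observe $\bx_2+\bv$ at time $2$, with independent $\bv\sim\N(0,1)$. Send $\by_1=\lfloor2\bx_1\rfloor\bmod20$ and nothing afterwards, so that $I_1\le\log20$ and $I_2=0$. Estimate $\bx_2$ by the point of $\frac12(\by_1+20\mathbb Z)$ nearest to $\bx_2+\bv$. The error is at most $\frac12$ when $|\bv|<4.5$, and it is always at most $2|\bv|+\frac12$. The mean square error is thus below $\frac12$ for every $\sigma$. A linear sensor within the same budgets has mean square error at least $(1+400/\sigma)^{-1}$, which tends to $1$ as $\sigma\to\infty$. Finding the region with side information is an open problem.

Finally, Theorem~\ref{thm3} counts Newton steps in exact arithmetic. We have not analyzed rounding errors or optimized the constants. We also do not know whether the problem with rising prices can be written as a single semidefinite or max-det program.

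\begin{thebibliography}{99}
\bibitem{TS} T.~Tanaka and H.~Sandberg, ``SDP-based joint sensor and controller design for information-regularized optimal LQG control,'' arXiv:1503.01848, 2015.
\bibitem{TEM} T.~Tanaka, P.~Mohajerin Esfahani, and S.~K. Mitter, ``LQG control with minimum directed information: Semidefinite programming approach,'' \emph{IEEE Trans. Automat. Control}, vol.~63, 2018.
\bibitem{TKPM} T.~Tanaka, K.-K.~K. Kim, P.~A. Parrilo, and S.~K. Mitter, ``Semidefinite programming approach to Gaussian sequential rate-distortion trade-offs,'' \emph{IEEE Trans. Automat. Control}, vol.~62, 2017.
\bibitem{Sabag} O.~Sabag, P.~Tian, V.~Kostina, and B.~Hassibi, ``Reducing the LQG cost with minimal communication,'' \emph{IEEE Trans. Automat. Control}, vol.~68, 2023.
\bibitem{LTK} S.~Li, T.~Tanaka, and H.~Kim, ``Rate lower bounds for multi-sensor networked control and their application to decoder side information,'' arXiv:2607.04172, 2026.
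\bibitem{LK} S.~Li and H.~Kim, ``Minimum rate for partially observable linear systems with side information: LQG plants and Gaussian-Markov sources,'' arXiv:2608.26917, 2026.
\bibitem{VB} H.~Viswanathan and T.~Berger, ``Sequential coding of correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
\bibitem{MI} N.~Ma and P.~Ishwar, ``On delayed sequential coding of correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{TSM} S.~Tatikonda, A.~Sahai, and S.~Mitter, ``Stochastic linear control over a communication channel,'' \emph{IEEE Trans. Automat. Control}, vol.~49, 2004.
\bibitem{Khina} A.~Khina, V.~Kostina, A.~Khisti, and B.~Hassibi, ``Tracking and control of Gauss--Markov processes over packet-drop channels with acknowledgments,'' arXiv:1702.01779, 2017.
\bibitem{KH} V.~Kostina and B.~Hassibi, ``Rate-cost tradeoffs in control,'' \emph{IEEE Trans. Automat. Control}, vol.~64, 2019.
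\bibitem{Sims} C.~A. Sims, ``Implications of rational inattention,'' \emph{J. Monetary Economics}, vol.~50, 2003.
\bibitem{MWY} J.~Miao, J.~Wu, and E.~R. Young, ``Multivariate rational inattention,'' \emph{Econometrica}, vol.~90, pp.~907--945, 2022.
\bibitem{AY} H.~Afrouzi and C.~Yang, ``Dynamic rational inattention and the Phillips curve,'' CESifo Working Paper 8840, 2021.
\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{WC} J.~Wang and J.~Chen, ``Vector Gaussian multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~5533--5552, 2014.
\bibitem{XGLC} Y.~Xu, X.~Guang, J.~Lu, and J.~Chen, ``Vector Gaussian successive refinement with degraded side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{GN} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
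\bibitem{SVY} S.~Sra, N.~K. Vishnoi, and O.~Y{\i}ld{\i}z, ``On geodesically convex formulations for the Brascamp--Lieb constant,'' in \emph{Proc. APPROX/RANDOM}, 2018.
\bibitem{AC} E.~Aras and T.~A. Courtade, ``Entropy inequalities and Gaussian comparisons,'' arXiv:2206.14182, 2022.
\bibitem{SW} N.~Stiles and G.~W. Wornell, ``Optimal multitask representations under a rate constraint: An information bottleneck analysis,'' arXiv:2610.30493, 2026.
\bibitem{JMJ} D.~Jiang, J.~B. Moore, and H.~Ji, ``Self-concordant functions for optimization on smooth manifolds,'' \emph{J. Global Optim.}, vol.~38, 2007.
\bibitem{HNW} H.~Hirai, H.~Nieuwboer, and M.~Walter, ``Interior-point methods on manifolds: Theory and applications,'' in \emph{Proc. FOCS}, 2023.
\bibitem{AGLOW} Z.~Allen-Zhu, A.~Garg, Y.~Li, R.~Oliveira, and A.~Wigderson, ``Operator scaling via geodesically convex optimization, invariant theory and polynomial identity testing,'' in \emph{Proc. STOC}, 2018.
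\bibitem{Bhatia} R.~Bhatia, \emph{Positive Definite Matrices}. Princeton University Press, 2007.
\bibitem{KA} F.~Kubo and T.~Ando, ``Means of positive linear operators,'' \emph{Math. Ann.}, vol.~246, 1980.
\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, 1976.
\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lementropy}]
Multiplying $\bxi$ and $\bg$ by $P^{-1/2}$, we may assume that $P=I_n$. Let
\[
e(r)=\Tr\mmse(\bxi\,|\,\sqrt r\,\bxi+\bg,\bz).
\]
The I-MMSE relation \cite{GSV} states that, for a square integrable input in standard Gaussian noise, the derivative of the mutual information with respect to the signal-to-noise ratio is half the minimum mean square error. Applying it conditionally on $\bz$ and averaging gives
\[
I(\bxi;\sqrt s\,\bxi+\bg\,|\,\bz)=\frac12\int_0^se(r)\,dr .
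\]
Equivalently,
\begin{equation}\label{immse}
h(\bxi+s^{-1/2}\bg\,|\,\bz)-\frac n2\log(2\pi e)=\frac12\int_0^s\Big(e(r)-\frac n{1+r}\Big)dr+\frac n2\log\frac{1+s}s .
\end{equation}

As $s\to\infty$, the entropy on the left tends to $h(\bxi|\bz)$. Indeed, it is at least $h(\bxi|\bz)$, by conditioning on $\bg$. For the reverse bound, write it as
\[
\tfrac n2\log(2\pi)+\tfrac12\E\|\bxi+s^{-1/2}\bg\|^2-\E\,\mathrm{KL}\big(\mathrm{law}(\bxi+s^{-1/2}\bg\,|\,\bz)\,\|\,\N(0,I)\big),
\]
and use the weak lower semicontinuity of relative entropy together with Fatou's lemma.

Now substitute $r=(1-\lambda)/\lambda$. Then $\ba=\sqrt\lambda(\sqrt r\,\bxi+\bg)$ and $\bxi=\sqrt{1-\lambda}\,\ba-\sqrt\lambda\,\bb$. Hence $e(r)=\lambda\Tr\tilde P(\lambda)$, while $1/(1+r)=\lambda$ and $|dr|=d\lambda/\lambda^2$. In the limit, (\ref{immse}) becomes
\[
h(\bxi|\bz)-\frac n2\log(2\pi e)=\lim_{\lambda_0\downarrow0}\frac12\int_{\lambda_0}^1\Tr\big(\tilde P(\lambda)-I\big)\frac{d\lambda}\lambda .
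\]
By (\ref{covm}), $(\tilde P(\lambda)-I)/\lambda=D-I-\Cov(\bmm)/\lambda$. The positive semidefinite matrix $\Cov(\bmm)/\lambda$ therefore has an integrable trace, and so it is integrable. This proves the absolute convergence, the relation $U=D-P-H\succeq0$, and (\ref{entH}).

Finally, the right side of (\ref{entU}) equals $-h(\bxi|\bz)+\frac12\log\det(2\pi eP)+\frac12\Tr(P^{-1}(D-P))$. By (\ref{entH}), this is $\frac12\Tr(P^{-1}U)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lembarrier}]
Put
\[
E=Z\Delta_+-\Delta_-Z,\qquad \Xi_-=(I-ZZ^\top)^{-1},\qquad \Xi_+=(I-Z^\top Z)^{-1}.
\]
Denoting derivatives in $s$ by dots, we have $\dot Z=\frac12E$, $\dot E=\frac12(E\Delta_+-\Delta_-E)$, and
\[
\dot\Xi_-=\tfrac12\Xi_-(EZ^\top+ZE^\top)\Xi_-,\qquad \dot\Xi_+=\tfrac12\Xi_+(E^\top Z+Z^\top E)\Xi_+ .
\]
Using $Z\Xi_+=\Xi_-Z$, we obtain successively
\begin{align*}
\psi'&=\Tr(\Xi_-EZ^\top)=\Tr\big((\Xi_+-I)\Delta_+\big)-\Tr\big((\Xi_--I)\Delta_-\big),\\
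\psi''&=\Tr(\Xi_+E^\top\Xi_-Z\Delta_+)-\Tr(\Xi_+E^\top\Xi_-\Delta_-Z)=\Tr(\Xi_+E^\top\Xi_-E).
\end{align*}
Thus $\psi''=\|\hat E\|_F^2\ge0$, where $\hat E=\Xi_-^{1/2}E\,\Xi_+^{1/2}$. Differentiating once more gives
\begin{equation}\label{third}
\psi'''=\Tr\big(\hat E^\top\hat E\,(\hat\Delta_++\Xi_+^{-1/2}\dot\Xi_+\Xi_+^{-1/2})\big)+\Tr\big(\hat E\hat E^\top(-\hat\Delta_-+\Xi_-^{-1/2}\dot\Xi_-\Xi_-^{-1/2})\big),
\end{equation}
where $\hat\Delta_\pm$ is the symmetric part of $\Xi_\pm^{-1/2}\Delta_\pm\Xi_\pm^{1/2}$.

Fix $s$. By the singular value decomposition, we may choose orthonormal bases in which $Z=\mathrm{diag}(z_i)$ with $0\le z_i<1$. Put $\omega_i=1-z_i^2$, so that $\Xi_\pm=\mathrm{diag}(1/\omega_i)$ and $\hat E_{ij}=E_{ij}/\sqrt{\omega_i\omega_j}$. The two matrices $\Xi_\pm^{-1/2}\dot\Xi_\pm\Xi_\pm^{-1/2}$ are the symmetric parts of $Z\hat E$ and $\hat EZ$. Their operator norms are therefore at most $\|\hat E\|_F$.

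It remains to bound $\hat\Delta_\pm$. From $E_{ij}=z_i(\Delta_+)_{ij}-z_j(\Delta_-)_{ij}$ and the symmetry of $\Delta_\pm$,
\[
z_iE_{ij}-z_jE_{ji}=(z_i^2-z_j^2)(\Delta_+)_{ij},\qquad z_jE_{ij}-z_iE_{ji}=(z_i^2-z_j^2)(\Delta_-)_{ij}.
\]
Since $(\sqrt{\omega_i}-\sqrt{\omega_j})^2\le|\omega_i-\omega_j|=|z_i^2-z_j^2|$, it follows that
\[
\big|(\hat\Delta_\pm-\Delta_\pm)_{ij}\big|=\frac{(\sqrt{\omega_i}-\sqrt{\omega_j})^2}{2\sqrt{\omega_i\omega_j}}\,\big|(\Delta_\pm)_{ij}\big|\le\frac{|\hat E_{ij}|+|\hat E_{ji}|}2 .
\]
Hence $\|\hat\Delta_\pm\|_{\rm op}\le\|\Delta_\pm\|_{\rm op}+\|\hat E\|_F$. Inserting these bounds into (\ref{third}) proves the lemma.
\end{proof}

\end{document}
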